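\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Mu}{\mathcal{M}^{\mathrm{u}}}
\newcommand{\Ms}{\mathcal{M}^{\mathrm{s}}}
\newcommand{\Sym}{\mathcal{S}_{\mathrm{sym}}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the generic transversality of fronts and pulses for parabolic gradient systems}
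\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{\emph{2020 Mathematics Subject Classification:} 35K57, 37C20, 37C29, 37J46.\\
\emph{Key words and phrases:} travelling fronts, standing pulses, generic transversality, Sard's theorem.}}

\begin{abstract}
Joly and Risler proved that, for a generic potential $V$ of class $C^{k+1}$, $k\ge1$, the system
\[
\partial_t w=\partial_x^2w-\nabla V(w)
\]
has no standing front, that its travelling fronts invading a minimum point and its asymmetric standing pulses are transverse, and that its symmetric standing pulses are elementary. We give a short proof in which these four conclusions come from one property. Sard's theorem, applied along lines of potentials and with no transversality hypothesis to check, shows that generically every front or pulse persists to first order when the potential is perturbed. A cut-off argument on a single profile then turns persistence into transversality. The proof also covers travelling fronts invading an arbitrary critical point.
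\end{abstract}

\section{Introduction}

This paper deals with the fronts and pulses of the parabolic system
\begin{equation}\label{pde}
\partial_t w(x,t)=\partial_x^2w(x,t)-\nabla V\bigl(w(x,t)\bigr),\qquad x\in\R,\quad w(x,t)\in\R^d,
\end{equation}
for a potential $V:\R^d\to\R$ with at least two continuous derivatives. Its aim is a short proof of the generic transversality theorem of Joly and Risler \cite{JR}, restated below as Theorem~\ref{thm:main}. The following qualitative statement, also due to them, shows what is at stake and will come out of the same argument.

\begin{corollary}\label{cor:main}
If $V$ is generic, then:
\begin{enumerate}
\item a travelling front that invades a minimum point of $V$ connects two minimum points;
\item standing fronts do not exist, and the limit of each standing pulse is a minimum point;
\item at both ends of $\R$, the profiles of these fronts and pulses are tangent to the eigenspace of the smallest eigenvalue of $D^2V$ at their limit.
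\end{enumerate}
\end{corollary}

\subsection{Fronts, pulses and their profiles}

A function $w(x,t)=u(x-ct)$ solves \eqref{pde} exactly when its profile $\xi\mapsto u(\xi)$ solves
\begin{equation}\label{ode}
\ddot u+c\dot u=\nabla V(u),\qquad\text{that is}\qquad \dot U=F_{c,V}(U),
\end{equation}
where $U=(u,\dot u)$ and $F_{c,V}(u,v)=(v,\nabla V(u)-cv)$. Reflecting space if necessary, we take $c\ge0$. The energy $H(u,v)=\frac12|v|^2-V(u)$ satisfies
\begin{equation}\label{energy}
\frac{d}{d\xi}H(U)=-c|\dot u|^2 .
\end{equation}

A \emph{connection} of $V$ is a pair $(c,u)$, where $c\ge0$ and $u$ is a non-constant solution of \eqref{ode} on $\R$ that converges at $\pm\infty$ to non-degenerate critical points $e_\pm$ of $V$. It is
\begin{itemize}
\item a \emph{travelling front}, said to \emph{invade} $e_+$, if $c>0$;
\item a \emph{standing front} if $c=0$ and $e_-\ne e_+$;
\item a \emph{standing pulse} if $c=0$ and $e_-=e_+$.
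\end{itemize}
A pulse is \emph{symmetric} if $\dot u$ vanishes at some time, and \emph{asymmetric} otherwise. By uniqueness for \eqref{ode}, a symmetric pulse is even about such a time. There is only one such time, since $u$ is not periodic, and we always place it at $\xi=0$.

\subsection{Transversality of fronts and pulses}

For a non-degenerate critical point $e$ write $E=(e,0)$, and likewise $E_\pm=(e_\pm,0)$. The unstable manifold $\Wu_{c,V}(E)$ and the stable manifold $\Ws_{c,V}(E)$ consist of the orbits of $F_{c,V}$ that converge exponentially to $E$ at $-\infty$ and at $+\infty$ respectively. The orbit of a connection lies in $\Wu_{c,V}(E_-)\cap\Ws_{c,V}(E_+)$, see Lemma~\ref{lem:exp}. The following notions are those of \cite{JR}.

\begin{definition}[transversality, elementarity]\label{def:transverse}
A travelling front $(c,u)$ is \emph{transverse} if
\[
\Mu=\bigcup_{c'>0}\{c'\}\times\Wu_{c',V}(E_-)\qquad\text{and}\qquad
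\Ms=\bigcup_{c'>0}\{c'\}\times\Ws_{c',V}(E_+)
\]
meet transversally in $\R^{2d+1}$ along $\{c\}\times U(\R)$. A standing pulse with limit $e$ is \emph{transverse} if $\Wu_{0,V}(E)$ and $\Ws_{0,V}(E)$ meet transversally along $U(\R)$ inside the level set $\{H=-V(e)\}$. A symmetric pulse is \emph{elementary} if $\Wu_{0,V}(E)$ and $\Sym=\R^d\times\{0\}$ meet transversally in $\R^{2d}$ at $U(0)$.
\end{definition}

Stable and unstable manifolds are invariant by the flow, so transversality need only be checked at $\xi=0$.

\subsection{The space of potentials}

Fix an integer $k\ge1$ and let $\V=C^{k+1}(\R^d,\R)$. As in \cite{JR}, its topology is that of uniform convergence on $\R^d$ of the derivatives of order $0,\dots,k+1$. This is a Baire space, and smooth ($C^\infty$) functions are dense in it \cite[Chapter~2]{Hirsch}. A subset is \emph{generic} if its complement is \emph{meagre}, that is, covered by countably many closed sets with empty interior.

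As a tool we also use the \emph{weak} topology on $\V$, that of $C^2$ convergence on compact sets. It is coarser than the first one, metrizable and second countable. In particular, in $\R^l\times\V$, any union of weakly open sets is the union of countably many of them (Lindel\"of's property).

\subsection{Main result}

\begin{theorem}[generic transversality of fronts and pulses]\label{thm:main}
For all $V$ in a generic subset of $\V$, the critical points of $V$ are non-degenerate and:
\begin{enumerate}
\item all travelling fronts are transverse;
\item all symmetric standing pulses are elementary;
\item all asymmetric standing pulses are transverse;
\item no standing front exists.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{JR}, except that conclusion~1 is stated there only for fronts invading a minimum point.

The proof goes through one intermediate notion. Given a connection $(c,u)$, set
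\[
Ly=\ddot y+c\dot y-D^2V(u)\,y ,
\]
and write $Y=(y,\dot y)$. A \emph{rate} at $\pm\infty$ is a rational number $\eta_\pm>0$ such that $U-E_\pm=O(\ee^{-\eta_\pm|\xi|})$ at $\pm\infty$ and no eigenvalue of $DF_{c,V}(E_\pm)$ has real part $\mp\eta_\pm$. Once rates are chosen, we say that $y$ \emph{decays at} $\pm\infty$ if $Y=O(\ee^{-\eta_\pm|\xi|})$ there. All small positive rationals are rates (Lemma~\ref{lem:exp}); larger ones matter only for conclusion~3 of Corollary~\ref{cor:main}. Finally, $W\in\V$ is \emph{admissible} if it has compact support and is constant near each of the points $e_\pm$. The two constants may differ.

\begin{definition}[persistence]
A connection $(c,u)$ is \emph{persistent} if, for all rates $\eta_\pm$ and every admissible $W$, there are a real number $\gamma$, equal to $0$ if $c=0$, and a function $y$ decaying at both ends of $\R$, such that
\begin{equation}\label{lin}
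Ly+\gamma\dot u=\nabla W(u).
\end{equation}
\end{definition}

Equation \eqref{lin} says that $(c+s\gamma,u+sy)$ is a connection of $V+sW$ to first order in $s$. Theorem~\ref{thm:main} is the conjunction of the next two propositions, proved in Sections~\ref{sec:persistence} and~\ref{sec:proof}.

\begin{proposition}\label{prop:generic}
For a generic $V$ in $\V$, every critical point is non-degenerate and every connection is persistent.
\end{proposition}

\begin{proposition}\label{prop:transverse}
For any $V$ in $\V$, a persistent connection is a transverse travelling front, an elementary symmetric pulse, or a transverse asymmetric pulse.
\end{proposition}

\subsection{Short historical review}

Theorem~\ref{thm:main} is a result of Kupka--Smale type \cite{AR} in which only the potential may be perturbed. For closed orbits of Hamiltonian systems, such results are found in \cite{Oliveira,RR,Bernard}. The only earlier proof of Theorem~\ref{thm:main} that we know is that of Joly and Risler, whose scheme is applied to radially symmetric solutions in \cite{Risler}.

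That proof applies the Sard--Smale theorem to three different maps, one for each of conclusions 1--3. Each time the transversality hypothesis is checked on the adjoint equation by a discussion of three cases. For asymmetric pulses the potential has to be frozen near the critical point and the orbits kept away from $\Sym$, and openness and density are proved separately. All this is done for potentials that are quadratic outside a ball, and a further argument, based on Seeley's extension operator, passes to general potentials.

These steps are not needed here. The form of Sard's theorem that we use has no hypothesis on the rank, so it applies to all connections at once, whatever their symmetry or energy level. The weak topology provides the necessary countability directly in $\V$. The kinds of connections are told apart only at the end, for one fixed profile, where an explicit construction replaces the adjoint equation.

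Several ideas are borrowed. From \cite{JR} come the idea of perturbing $V$ along an arc that the profile visits only once, the use of the energy to rule out centre directions, and the dimension counts behind Corollary~\ref{cor:main}. Lemma~\ref{lem:sard} is a simple case of the argument behind Mather's refinement of Thom's transversality lemma \cite{Mather}; see also \cite{Ichiki}. Reducing genericity to finite-dimensional families through countable unions of closed sets is a standard device; compare \cite{BM,Bernard}. Lemma~\ref{lem:chart} is the Perron--Irwin construction of invariant manifolds \cite{Irwin}. No result of these papers is assumed. We rely on Sard's theorem, the implicit function theorem, and textbook facts on differential equations \cite{Teschl}.

\section{Stable and unstable manifolds}

\subsection{Linearization at an equilibrium}\label{sec:linear}

Let $e$ be a non-degenerate critical point of $V$, let $(b_j)$ be an orthonormal basis of eigenvectors of $D^2V(e)$ with eigenvalues $\mu_j$, and let $c\ge0$. The eigenvalues of $DF_{c,V}(E)$ are the roots of $\lambda^2+c\lambda=\mu_j$, with eigenvectors $(b_j,\lambda b_j)$. If $\mu_j>0$, one root is positive and one is negative. If $\mu_j<0$, both roots have negative real part when $c>0$, and both are imaginary when $c=0$.

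Hence $E$ is hyperbolic when $c>0$. In all cases, each of the projections $(u,v)\mapsto u$ and $(u,v)\mapsto v$ is injective on the unstable subspace.

\subsection{Charts}

For $\eta>0$, let $X$ be the Banach space of continuous maps $P:(-\infty,0]\to\R^{2d}$ with finite norm $\sup\ee^{\eta|\xi|}|P(\xi)|$, and let $X^1$ be the Banach space of those $P$ with $P,\dot P\in X$. The derivative with respect to $V$ in a direction $W$ is denoted by $\partial_W$.

Let $e_0$ be a non-degenerate critical point of $V_0\in\V$, let $c_0\ge0$, and assume that no eigenvalue of $A=DF_{c_0,V_0}(E_0)$ has real part $\eta$. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues of real part larger than $\eta$. By the implicit function theorem, every $V$ weakly close to $V_0$ has a unique critical point $e(V)$ in a small open ball $B$ around $e_0$. This point is non-degenerate, weakly continuous in $V$, and smooth along lines of smooth potentials. Write $E(V)=(e(V),0)$.

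\begin{lemma}[unstable charts]\label{lem:chart}
There are $\delta>0$ and a weakly open neighbourhood $\nu$ of $(c_0,V_0)$ in $\R\times\V$ such that, for $(c,V)\in\nu$ and $a$ in a fixed neighbourhood of $0$ in $\im\Pi$, system \eqref{ode} has exactly one solution $U=E(V)+P$ on $(-\infty,0]$ with $\|P\|_{X^1}<\delta$ and $\Pi P(0)=a$. The map $(a,c,V)\mapsto P\in X^1$ has the following properties.
\begin{enumerate}
\item $P$ and $D_{(a,c)}P$ are weakly continuous. For $W\in\V$, the derivative $\partial_WP$ exists and is weakly continuous on the weakly open set where $W$ is constant near $e(V)$.
\item On that set, the derivative of $P$ in the direction $(\alpha,\gamma,W)$ is the only $Y=(y,\dot y)\in X^1$ that satisfies \eqref{lin} and $\Pi Y(0)=\alpha$.
\item If $V$ and $W$ are smooth, so is $(a,c,s)\mapsto P(a,c,V+sW)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to solve $G=0$, where
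\[
G(P,a,c,V)=\bigl(\dot P-F_{c,V}(E(V)+P),\ \Pi P(0)-a\bigr)\in X\times\im\Pi .
\]
If $p$ is the position component of $P$, the only term of $G$ that is not affine in $P$ is
\[
\nabla V(e(V)+p)=\Bigl(\int_0^1D^2V(e(V)+tp)\,dt\Bigr)p .
\]
The norm of $X$ dominates the uniform norm, and $D^2V$ is uniformly continuous on bounded sets. So the differential of this term in $p$ is multiplication by $D^2V(e(V)+p)$, and $G$ and $D_{(P,a,c)}G$ are continuous when $\V$ has its weak topology. The same formula shows that $G$ is smooth when $V$ runs through a line of smooth potentials.

At $(0,0,c_0,V_0)$ we have $G=0$, and $D_PG$ is the map $P\mapsto(\dot P-AP,\Pi P(0))$. It has a bounded inverse, which sends $(g,a)$ to
\[
\xi\mapsto\ee^{\xi A}a+\int_0^\xi\ee^{(\xi-t)A}\Pi g(t)\,dt+\int_{-\infty}^\xi\ee^{(\xi-t)A}(1-\Pi)g(t)\,dt .
\]
The implicit function theorem, with $V$ as a continuous parameter, gives $P$, the invertibility of $D_PG$ at $P$, the first sentence of property~1, and property~3.

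If $W$ is constant near $e(V)$, then $e(V+sW)=e(V)$ for small $s$. Thus $G(P,a,c,V+sW)$ is affine in $s$, and
\begin{equation}\label{dW}
\partial_WP=(D_PG)^{-1}\bigl((0,\nabla W(u)),0\bigr).
\end{equation}
This gives the rest of property~1. Property~2 follows by differentiating $G=0$, since $D_PG$ is invertible.
\end{proof}

We call this family of solutions an \emph{unstable chart} of exponent $\eta$, centred at $(c_0,V_0,e_0)$, with \emph{base} $\nu\times B$. \emph{Stable charts} are obtained in the same way on $[0,+\infty)$, from the eigenvalues of real part smaller than $-\eta$.

Suppose that $(c,V,e)$ is in the base and that a solution of \eqref{ode} satisfies $U-E=O(\ee^{-\eta|\xi|})$ at $-\infty$. Then $U(\cdot-N)-E\to0$ in $X^1$ as $N\to+\infty$, so that
\begin{equation}\label{capture}
U(\cdot-N)\text{ belongs to the chart for all large }N.
\end{equation}
For small $\eta$, Lemma~\ref{lem:chart} is the usual construction of the unstable manifold. The map $a\mapsto U(0)$ then parametrizes a \emph{local unstable manifold}, a $C^1$ disc tangent at $E$ to the unstable subspace, whose images by the flow make up $\Wu_{c,V}(E)$.

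\subsection{Tangent vectors}\label{sec:tangent}

Let $(c,u)$ be a connection with rates $\eta_\pm$. Let $n_-$ be the number of eigenvalues at $E_-$ with real part larger than $\eta_-$, and $n_+$ the number of eigenvalues at $E_+$ with real part smaller than $-\eta_+$. Define
\[
\T^\pm=\begin{cases}
\{(\gamma,Y(0)): Ly+\gamma\dot u=0\text{ and $y$ decays at }\pm\infty\}&\text{if }c>0,\\
\{Y(0): Ly=0\text{ and $y$ decays at }\pm\infty\}&\text{if }c=0.
\end{cases}
\]
Consider the charts of exponents $\eta_\pm$ centred at $(c,V,e_\pm)$. By \eqref{capture} and property~2 with $W=0$, the functions $Y$ above are, up to a time shift, exactly the derivatives of these charts in the directions $(\alpha,\gamma)$. Therefore:
\begin{itemize}
\item if $c>0$, the spaces $\T^-$ and $\T^+$ consist of vectors tangent at $(c,U(0))$ to $\Mu$ and $\Ms$ respectively, they contain vectors with $\gamma\neq0$, and $\dim\T^\pm=n_\pm+1$;
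\item if $c=0$, they consist of vectors tangent at $U(0)$ to $\Wu_{0,V}(E_-)$ and $\Ws_{0,V}(E_+)$ respectively, and $\dim\T^\pm=n_\pm$.
\end{itemize}

\section{Preliminary properties of fronts and pulses}

In this section $(c,u)$ is a connection of some $V\in\V$. We set $J=(-\infty,0]$ if it is a symmetric pulse, and $J=\R$ otherwise.

\subsection{Exponential convergence}

\begin{lemma}\label{lem:exp}
The solution $U$ converges exponentially to $E_\pm$ at $\pm\infty$. The profile $u$ never takes the value $e_-$, and $e_-\ne e_+$ if $c>0$.
\end{lemma}

\begin{proof}
At $\pm\infty$, the derivative $\nabla V(u)$ of $\dot u+cu$ tends to $0$, and the mean of $\dot u+cu$ over $[\xi,\xi+1]$ tends to $ce_\pm$. So $\dot u+cu\to ce_\pm$, that is $U\to E_\pm$. By \eqref{energy}, $\frac12|\dot u|^2\le V(u)-V(e_-)$. Thus $u(\xi)=e_-$ would give $U(\xi)=E_-$, and $u$ would be constant.

If $c>0$, then $H(E_+)<H(E_-)$, and the convergence is exponential because $E_\pm$ are hyperbolic.

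Let $c=0$ and consider one end of $\R$, with limit $e$. Let $p$ be the component of $u-e$ in the sum of the positive eigenspaces of $D^2V(e)$. Conservation of energy reads
\[
0\le|\dot u|^2=(u-e)\cdot D^2V(e)(u-e)+o(|u-e|^2),
\]
which forces $|U-E|=O(|p|)$, as $e$ is non-degenerate. Hence, for some $\omega>0$ and large $|\xi|$, the function $q=|p|^2$ satisfies
\[
\ddot q\ge2p\cdot\ddot p=2p\cdot D^2V(e)p+o(q)\ge\omega^2q .
\]
Since $q\to0$, the maximum principle gives $q=O(\ee^{-\omega|\xi|})$.
\end{proof}

\subsection{Values reached only once}

\begin{lemma}\label{lem:once}
If $\xi^*$ is sufficiently negative, then $\dot u(\xi^*)\ne0$, and $u(\xi^*)$ differs from $e_\pm$ and from $u(\xi)$ for every other $\xi\in J$.
\end{lemma}

\begin{proof}
By Section~\ref{sec:linear}, both projections $(u,v)\mapsto u$ and $(u,v)\mapsto v$ are injective on a small local unstable manifold $\mathcal D$ of $E_-$. Take $N>0$ large enough that $U(\xi)\in\mathcal D$ for $\xi\le-N$. Since $U$ is injective and avoids $E_-$, on $(-\infty,-N]$ the profile $u$ is injective and $\dot u\neq0$. The compact set $u([-N,N])$ does not contain $e_-$, so it does not contain $u(\xi^*)$ for $\xi^*$ sufficiently negative. This settles the case of a symmetric pulse. For a front, the same argument applies to the compact set $u([-N,+\infty))\cup\{e_+\}$.

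For an asymmetric pulse, $\xi\mapsto u(-\xi)$ is a pulse too. So we may assume that $(u(\xi),-\dot u(\xi))\in\mathcal D$ for $\xi\ge N$. If $u(\xi)=u(\xi^*)$ for such a $\xi$, then $\dot u(\xi)=-\dot u(\xi^*)$, hence $u(\xi^*+t)=u(\xi-t)$ for all $t$. Then $\dot u$ vanishes at $(\xi^*+\xi)/2$, which is excluded.
\end{proof}

\subsection{Forces that derive from a potential}

\begin{lemma}\label{lem:force}
There are times $\xi_1<\xi_2<0$ with the following property. Let $f:\R\to\R^d$ be of class $C^k$ and vanish outside $[\xi_1,\xi_2]$. If $u$ is an asymmetric pulse, assume moreover that $\kappa=\int_\R f\cdot\dot u$ is zero. Then $f=\nabla W(u)$ on $J$ for some admissible $W$.
\end{lemma}

\begin{proof}
Take an open interval $I\subset(-\infty,0)$ of times $\xi^*$ as in Lemma~\ref{lem:once}. If $I$ is short, we can choose orthonormal coordinates in $\R^d$ such that \emph{every} component $\dot u_j$ is positive on $I$. Take $\xi_1<\xi_2$ in $I$.

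The functions $g_j=f_j\circ(u_j|_I)^{-1}$, extended by $0$, are of class $C^k$ on $\R$. So
\[
W_1(x_1,\dots,x_d)=\sum_{j=1}^d\int_{-\infty}^{x_j}g_j
\]
is of class $C^{k+1}$, and for $\xi\in I$,
\[
\nabla W_1(u(\xi))=f(\xi),\qquad W_1(u(\xi))=\int_{-\infty}^\xi f\cdot\dot u .
\]

It remains to localize $W_1$. Let $K_-$ and $K_+$ be the closures of $u((-\infty,\xi_1])$ and $u(J\cap[\xi_2,+\infty))$. By Lemmas~\ref{lem:exp} and~\ref{lem:once} these compact sets are disjoint, except for an asymmetric pulse, where $\kappa=0$. In all cases there is $W_0\in\Cc(\R^d)$ equal to $0$ near $K_-$ and to $\kappa$ near $K_+$. By Lemma~\ref{lem:once} there is also $\theta\in\Cc(\R^d)$ equal to $1$ near $u([\xi_1,\xi_2])$ and to $0$ near $u(J\setminus I)\cup\{e_-,e_+\}$. Then
\[
W=\theta W_1+(1-\theta)W_0
\]
is admissible. We have $\nabla W(u)=f$ on $[\xi_1,\xi_2]$, and $\nabla W(u)=\nabla W_0(u)=0$ on $J\setminus I$. For $\xi\in I\setminus[\xi_1,\xi_2]$, the functions $W_0$ and $W_1$ have the same value and zero gradient at $u(\xi)$, so $\nabla W(u(\xi))=0$ again.
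\end{proof}

\section{Tools for genericity}

We use Sard's theorem \cite{Sard} in the following form: the critical values of a smooth real function on a submanifold of a Euclidean space have measure zero.

\begin{lemma}\label{lem:sard}
Let $(m,s)\mapsto\phi(m,s)\in\R^n$ be smooth on an open subset of $\R^l\times\R$. For almost every $s$, we have $\partial_s\phi\in\im D_m\phi$ at every zero $(m,s)$ of $\phi$.
\end{lemma}

\begin{proof}
For $\sigma\subset\{1,\dots,n\}$, let $M_\sigma$ be the manifold of points where the components $\phi_j$, $j\in\sigma$, vanish and have independent differentials. Almost every $s$ is a regular value of the last coordinate on all the $M_\sigma$. At a zero $(m,s)$ with such an $s$, choose $\sigma$ so that $(d\phi_j)_{j\in\sigma}$ is a basis of the span of $d\phi_1,\dots,d\phi_n$. Then $(m,s)\in M_\sigma$, and the tangent space to $M_\sigma$ there is $\ker D\phi$. So $\ker D\phi$ contains a vector whose last coordinate is $1$.
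\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Omega\subset\R^l\times\V$ be weakly open, and let a weakly open set $\Omega_W\subset\Omega$ be given for each $W\in\Cc(\R^d)$. Let $\Phi:\Omega\to\R^n$ be such that, for each such $W$:
\begin{enumerate}
\item $\Phi$ and $D_m\Phi$ are weakly continuous on $\Omega$, and $\partial_W\Phi$ exists and is weakly continuous on $\Omega_W$;
\item if $V$ is smooth, then $(m,s)\mapsto\Phi(m,V+sW)$ is smooth where it is defined.
\end{enumerate}
Then a generic $V$ has the following property: for every $W\in\Cc(\R^d)$, we have $\partial_W\Phi\in\im D_m\Phi$ at every zero $(m,V)$ of $\Phi$ in $\Omega_W$.
\end{lemma}

\begin{proof}
For $0\le r<n$, consider the sets
\[
C_r=\{\Phi=0,\ \rank D_m\Phi\le r\},\qquad O_{W,r}=\Omega_W\cap\{\rank(D_m\Phi,\partial_W\Phi)>r\}.
\]
The first is weakly closed in $\Omega$ and the second is weakly open. The potentials that fail the property form the projection to $\V$ of $\bigcup_{r}\bigl(C_r\cap\bigcup_WO_{W,r}\bigr)$. By Lindel\"of's property, countably many $W$ suffice in this union. So it is enough to show that the projection $\mathcal B$ of one set $C_r\cap O_{W,r}$ is meagre.

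The weak topology is metrizable, so $C_r\cap O_{W,r}$ is a countable union of weakly closed sets on which $m$ is bounded. Their projections are weakly closed, hence closed. Thus $\mathcal B$ is a countable union of closed sets. If $\mathcal B$ had an interior point, it would contain $V+sW$ for some smooth $V$ and all small $s$. This contradicts Lemma~\ref{lem:sard} for $\phi(m,s)=\Phi(m,V+sW)$.
\end{proof}

\section{Generic persistence of fronts and pulses}\label{sec:persistence}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
First apply Lemma~\ref{lem:generic} to $\Phi(m,V)=\nabla V(m)$, with $\Omega_W=\Omega=\R^d\times\V$. Since $\partial_W\Phi=\nabla W(m)$ can be any vector, for generic $V$ the Hessian is onto at every critical point.

Next, by Lindel\"of's property, for each rational $\eta>0$ we can retain countably many unstable charts of exponent $\eta$ whose bases cover the bases of all the others. We do the same for stable charts. Take a retained unstable chart $U^-$, a retained stable chart $U^+$, and an integer $N\ge0$. With $S^\xi_{c,V}$ the flow of \eqref{ode}, define
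\[
\Phi(a_-,a_+,c,V)=S_{c,V}^{N}\bigl(U^-(a_-,c,V)(0)\bigr)-S_{c,V}^{-N}\bigl(U^+(a_+,c,V)(0)\bigr)
\]
on the weakly open set $\Omega$ where this makes sense. Let $\Omega_W$ be the subset where $W$ is constant near each of the critical points $e_\pm(V)$ of the two charts. The hypotheses of Lemma~\ref{lem:generic} hold, by Lemma~\ref{lem:chart} and the dependence of a flow on initial data and parameters. We apply that lemma with $m=(a_-,a_+,c)$, and also with $m=(a_-,a_+)$ and $c$ frozen at $0$. There are countably many such maps, so a generic $V$ satisfies the conclusion for all of them.

Let $(c,u)$ be a connection of such a $V$, with rates $\eta_\pm$. Choose retained charts of exponents $\eta_\pm$ whose bases contain $(c,V,e_\pm)$. By \eqref{capture}, for $N$ large, $U(\cdot-N)$ belongs to the unstable chart and $U(\cdot+N)$ to the stable one. This gives a zero $(m,V)$ of $\Phi$; if $c=0$ we use the version with frozen speed.

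Let $W$ be admissible. We claim that $\partial_W\Phi\in\im D_m\Phi$ at this zero. For smooth $W$ this holds by the choice of $V$. In general, the mollifications $W_\varepsilon$ of $W$ are constant on fixed neighbourhoods of $e_\pm$. So $\nabla W_\varepsilon(u)\to\nabla W(u)$ uniformly, with supports in a fixed interval. By \eqref{dW} and the variational equation on $[-N,N]$ we get $\partial_{W_\varepsilon}\Phi\to\partial_W\Phi$, and the claim follows because $\im D_m\Phi$ is closed.

The derivative of $\Phi$ therefore vanishes in some direction $(\alpha_-,\alpha_+,\gamma,W)$, with $\gamma=0$ if $c=0$. Differentiate in this direction the two families of solutions whose values at $\xi=0$ are compared by $\Phi$. This gives a solution of \eqref{lin} on $(-\infty,0]$ decaying at $-\infty$, and one on $[0,+\infty)$ decaying at $+\infty$, with the same $Y(0)$. Together they form the required function $y$.
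\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:transverse} and of Theorem~\ref{thm:main}}

Let $(c,u)$ be a persistent connection, and fix rates $\eta_\pm$. Differentiating \eqref{ode} gives $L\dot u=0$. So if $c=0$, every $C^2$ function $y$ satisfies
\begin{equation}\label{green}
Ly\cdot\dot u=\frac{d}{d\xi}(\dot y\cdot\dot u-y\cdot\ddot u)=\frac{d}{d\xi}\bigl(DH(U)Y\bigr).
\end{equation}
Applied to a decaying solution of \eqref{lin} and integrated over $\R$, this gives $W(e_+)=W(e_-)$ for every admissible $W$. Hence $e_+=e_-$ when $c=0$, and the connection is not a standing front.

Let $Z\in\R^{2d}$; for an asymmetric pulse, assume that $DH(U(0))Z=0$. Let $z$ be the solution of $Lz=0$ with $(z,\dot z)(0)=Z$, which is of class $C^{k+1}$. With $\xi_1,\xi_2$ as in Lemma~\ref{lem:force}, let $\chi$ be a smooth function equal to $0$ on $(-\infty,\xi_1]$ and to $1$ on $[\xi_2,+\infty)$. The force
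\[
f=L(\chi z)=(\ddot\chi+c\dot\chi)z+2\dot\chi\dot z
\]
is of class $C^k$ and vanishes outside $[\xi_1,\xi_2]$. For an asymmetric pulse, \eqref{green} gives $\int f\cdot\dot u=DH(U(0))Z=0$. So $f=\nabla W(u)$ on $J$ for some admissible $W$.

Let $(\gamma,y)$ be given by persistence for this $W$, and set
\[
y_-=y-\chi z,\qquad y_+=y+(1-\chi)z .
\]
Then $Ly_\pm+\gamma\dot u=0$ on $J$. Moreover $y_-=y$ on $(-\infty,\xi_1]$ and $y_+=y$ on $[\xi_2,+\infty)$, so $y_\pm$ decays at $\pm\infty$. Finally $y_+-y_-=z$, so that
\[
Z=Y_+(0)-Y_-(0).
\]
We conclude with Section~\ref{sec:tangent}.
\begin{itemize}
\item For a travelling front, $(\gamma,Y_\pm(0))\in\T^\pm$. So $\T^-+\T^+$ contains $\{0\}\times\R^{2d}$. It also contains a vector with non-zero first coordinate, hence equals $\R^{2d+1}$. The front is transverse.
\item For an asymmetric pulse, $Y_\pm(0)\in\T^\pm$. So $\T^-+\T^+$ contains $\ker DH(U(0))$, the tangent space to the energy level. The pulse is transverse.
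\item For a symmetric pulse, $u$ is even and $c=\gamma=0$. So we may take $y$ even, replacing it by its even part. Then $Y_+(0)=Y(0)\in\Sym$, while $Y_-(0)\in\T^-$. Hence $\T^-+\Sym=\R^{2d}$, and the pulse is elementary.
\end{itemize}
This proves Proposition~\ref{prop:transverse}, and with Proposition~\ref{prop:generic} it proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Let $V$ be as in Proposition~\ref{prop:generic}; it has no standing front. Consider a standing pulse, or a travelling front invading a minimum point, with arbitrary rates $\eta_\pm$. By Section~\ref{sec:linear}, $n_\pm\le d$. The solution $y=\dot u$ provides a non-zero vector of $\T^-\cap\T^+$. The three cases above thus give, respectively,
\[
2d+1\le(n_-+1)+(n_++1)-1,\qquad 2d-1\le n_-+n_+-1,\qquad 2d\le n_-+d .
\]
Hence $n_-=n_+=d$ (for a symmetric pulse, $n_+=d$ follows by evenness). In particular $E_-$ has $d$ positive eigenvalues, so $e_-$ is a minimum point. This proves conclusions~1 and~2.

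We prove conclusion~3 at $+\infty$; the other end is treated in the same way. Let $-\ell$ be the negative eigenvalue at $E_+$ closest to $0$. It corresponds to the smallest eigenvalue of $D^2V(e_+)$. Since $n_+=d$ for every rate, no rate exceeds $\ell$. As $U$ lies in the stable manifold, the coordinates $p_j$ of $U-E_+$ along the stable eigenvectors satisfy
\[
u-e_+=\sum_jp_jb_j+o(|p|),\qquad\dot p_j=-\ell_jp_j+o(|p|),
\]
where, for some $\beta>0$, each $\ell_j$ is equal to $\ell$ or at least $\ell+\beta$. The ratio $\rho=|p|^{-2}\sum_{\ell_j=\ell}p_j^2$ then satisfies $\dot\rho\ge2\beta\rho(1-\rho)-o(1)$, so it tends to $0$ or to $1$. If it tended to $0$, we would have $\frac{d}{d\xi}\log|p|\le-\ell-\beta+o(1)$, and some rate would exceed $\ell$. So $\rho\to1$, which is the stated tangency. \qed

\begin{thebibliography}{99}
\bibitem{AR} R. Abraham and J. Robbin, \emph{Transversal Mappings and Flows}, Benjamin, 1967.
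\bibitem{Bernard} P. Bernard, \emph{Non-degeneracy of closed orbits for generic potentials}, arXiv:2312.07120.
\bibitem{BM} P. Bernard and V. Mandorino, \emph{Some remarks on Thom's transversality theorem}, arXiv:1206.6950.
\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.
\bibitem{Ichiki} S. Ichiki, \emph{Characterization of generic transversality}, arXiv:1803.07754.
\bibitem{Irwin} M. C. Irwin, \emph{On the stable manifold theorem}, Bull. London Math. Soc. 2 (1970), 196--198.
\bibitem{JR} R. Joly and E. Risler, \emph{Generic transversality of travelling fronts, standing fronts, and standing pulses for parabolic gradient systems}, arXiv:2301.02095.
\bibitem{Mather} J. N. Mather, \emph{Generic projections}, Ann. of Math. (2) 98 (1973), 226--245.
\bibitem{Oliveira} E. R. Oliveira, \emph{On generic properties of Lagrangians on surfaces: the Kupka--Smale theorem}, arXiv:math/0612444.
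\bibitem{RR} L. Rifford and R. O. Ruggiero, \emph{Generic properties of closed orbits of Hamiltonian flows from Ma\~n\'e's viewpoint}, Int. Math. Res. Not. (2012), 5246--5265.
\bibitem{Risler} E. Risler, \emph{Generic transversality of radially symmetric stationary solutions stable at infinity for parabolic gradient systems}, arXiv:2301.02605.
\bibitem{Sard} A. Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. 48 (1942), 883--890.
\bibitem{Teschl} G. Teschl, \emph{Ordinary Differential Equations and Dynamical Systems}, Graduate Studies in Mathematics 140, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
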